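\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\uhp}{\mathbf{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{\mathcal{M}(\rho)}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newenvironment{statement}[1]{\par\medskip\noindent\textbf{#1:}\ \slshape}{\par\medskip}

\begin{document}

\title[A short proof of the Bantay--Gannon theorem]{A short proof of the Bantay--Gannon theorem on vector-valued modular functions}
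\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-contained proof is given of the theorem of Bantay and Gannon, according to which the vector-valued modular functions of a representation of the modular group have a basis over $\CC[J]$ that solves a matrix hypergeometric equation. The existence of such functions, previously taken from the convergence theory of Poincar\'e series or from the solution of the Riemann--Hilbert problem, is obtained from a locally finite sum and a geometric series. The fundamental matrix then comes from Gaussian elimination, and the spectral condition from its first Taylor coefficients at the elliptic points. The trace, determinant and inversion formulas are included, and the matrix $T$ need not have finite order.
\end{abstract}

\maketitle

\section{Introduction}

Functions on the upper half-plane that transform by a matrix representation $\rho$ of the modular group occur throughout number theory and Conformal Field Theory, the characters of a rational Vertex Operator Algebra being the standard example \cite{Zh}. Bantay and Gannon \cite{BG} described all such functions whose poles lie at the cusps. They are the combinations, with coefficients polynomial in $J$, of the columns of a single square matrix, and this matrix solves a hypergeometric equation with monodromy $\rho$.

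The hard part is to show that enough of these functions exist. In \cite{BG} this is taken from the Poincar\'e series of Knopp and Mason \cite{KM}. Their convergence rests on a bound for the growth of $\rho$, which requires the eigenvalues of $T=\rho\sm1101$ to have modulus one. The resulting submodule is then enlarged step by step, with the help of the local theory of regular singular points. Gannon \cite{Ga} allows any diagonal $T$, starting instead from R\"ohrl's solution of the Riemann--Hilbert problem and Levelt's normal form. The companion theorem, on freeness over $\CC[E_4,E_6]$, has also been proved using Poincar\'e series \cite{MM,LWZ}, and using GAGA and the splitting of vector bundles on the modular orbifold \cite{CF}.

The proof given here works for any diagonal $T$ and quotes none of these results. Beyond elementary function theory and the classical scalar modular forms, it needs only the Cauchy transform in the plane. The idea is to cut off the Poincar\'e series below height $1/2$, so that it becomes a locally finite sum and the growth of $\rho$ is irrelevant. The cut spoils holomorphicity, but every orbit of the modular group rises above height $3/4$, so the error can be corrected up there. With a pole of order $N$ at the cusp, the gap between the two heights makes each correction smaller than the previous one by a factor $O(e^{-\pi N/2})$.

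Several ingredients are borrowed. Truncated sums are familiar from the spectral theory of automorphic forms \cite{Iw}, and repairing a cutoff by solving a $\dbar$-equation is a standard device of complex analysis \cite{Ho}, although I have not seen the two combined for the present purpose. The elimination argument is of the kind used in elementary proofs of the Birkhoff--Grothendieck theorem \cite{HM} and for canonical bases of scalar forms \cite{DJ}. The operator $\nabla$, and the idea of dividing by $J-984$ or $J+744$, come from \cite{BG}. The use of Taylor expansions at the elliptic points comes from \cite{Ga}.

Section~\ref{sec:statement} states the theorem, and Section~\ref{sec:existence} contains the existence proof. Sections~\ref{sec:fundamental}, \ref{sec:hyper} and \ref{sec:inversion} derive from it the fundamental matrix, the hypergeometric equation and the inversion formula. Section~\ref{sec:choice} comments on the freedom in choosing the exponents. An appendix, not needed for the proof, shortens the classical route to existence when $T$ is unitary.

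\section{The structure theorem}\label{sec:statement}

Let $\Gamma=\mathrm{PSL}_2(\mathbb{Z})$ act on the upper half-plane $\uhp$, let $\Gamma_\infty$ be the subgroup of translations, and write $y=\im\tau$ and $q=e^{2\pi i\tau}$. The Hauptmodul $J=q^{-1}+O(q)$ satisfies the classical identities (see e.g.\ \cite{Za})
\begin{equation}\label{eq:classical}
J+744=\frac{E_4^3}{\Delta}\,,\qquad J-984=\frac{E_6^2}{\Delta}\,,\qquad q\frac{dJ}{dq}=-\frac{E_4^2E_6}{\Delta}\,.
\end{equation}
The function $\z=(984-J)/1728$ identifies $\Gamma\backslash\uhp$ with $\CC$. It takes the value $0$ at $\tau=i$ with multiplicity 2, and the value $1$ at $\tau=e^{\pi i/3}$ with multiplicity 3.

Fix a representation $\rho:\Gamma\to\mathrm{GL}_d(\CC)$, put
\[
S=\rho\sm0{-1}10,\qquad T=\rho\sm1101,\qquad U=\rho\sm0{-1}1{-1},
\]
and assume that $T$ is diagonal. An \emph{exponent matrix} is a diagonal matrix $\Lambda$ with $e^{2\pi i\Lambda}=T$, and $q^\Lambda$ stands for $e^{2\pi i\tau\Lambda}$. If $\X:\uhp\to\CC^d$ is holomorphic and $\X(\gamma\tau)=\rho(\gamma)\X(\tau)$ for all $\gamma\in\Gamma$, then $q^{-\Lambda}\X$ is a Laurent series in $q$. Its terms of negative degree form the \emph{principal part} $\PP_\Lambda\X$. Those $\X$ whose principal part is finite make up a $\CC[J]$-module $\M$, which does not depend on $\Lambda$.

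Following \cite{Ga}, call $\Lambda$ \emph{bijective} if
\[
\PP_\Lambda:\M\to q^{-1}\CC^d[q^{-1}]
\]
is a bijection. In that case the \emph{fundamental matrix} $\Xi$ is the unique $d\times d$ matrix with columns in $\M$ and an expansion
\begin{equation}\label{eq:xi}
\Xi=q^\Lambda\left(q^{-1}+\cX+O(q)\right),
\end{equation}
where scalars stand for multiples of the identity. The constant term $\cX$ is the \emph{characteristic matrix}. The following is the main result of \cite{BG}, where $T$ is assumed to have finite order.

\begin{statement}{Structure theorem}
A bijective exponent matrix exists, and for every bijective $\Lambda$ the following hold.

\smallskip\noindent\textup{(a)} The columns of $\Xi$ are a basis of $\M$ over $\CC[J]$.

\smallskip\noindent\textup{(b)} The matrix $\Xi$ is a fundamental solution, with monodromy $\rho$, of
\begin{equation}\label{eq:hyper}
\frac{d\Xi}{d\z}=\Xi\left(\frac{\A}{2\z}+\frac{\B}{3(\z-1)}\right),
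\end{equation}
where, with $Y=\cX+\Lambda\cX-\cX\Lambda$,
\begin{equation}\label{eq:AB}
\A=\frac{31}{36}(1-\Lambda)-\frac{Y}{864}\,,\qquad \B=\frac{41}{24}(1-\Lambda)+\frac{Y}{576}\,.
\end{equation}

\smallskip\noindent\textup{(c) (Spectral condition.)} One has $\A(\A-1)=\B(\B-1)(\B-2)=0$. Moreover, $S$ is conjugate to $e^{\pi i\A}$, and $U$ to $e^{2\pi i\B/3}$.

\smallskip\noindent\textup{(d)} With $\alpha=\Tr\A$ and $\beta=\Tr\B$, one has $\Tr\cX=248\beta-492\alpha$ and
\begin{gather}
\Tr\Lambda=d-\frac{\alpha}{2}-\frac{\beta}{3}
=\frac{5d}{12}+\frac14\Tr S+\frac{2}{3\sqrt3}\re\bigl(e^{-\pi i/6}\Tr U\bigr),\label{eq:trace}\\
\det\Xi=\left(\frac{E_4}{\Delta^{1/3}}\right)^{\beta}\left(\frac{E_6}{\Delta^{1/2}}\right)^{\alpha}.\label{eq:det}
\end{gather}

\smallskip\noindent\textup{(e) (Inversion formula.)} Regarding all quantities as functions of $q$, every $\X\in\M$ satisfies
\begin{equation}\label{eq:inversion}
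\X(q)=\Xi(q)\,\frac{1}{2\pi i}\oint\frac{J'(z)}{J(q)-J(z)}\,\Xi(z)^{-1}z^\Lambda\,\PP_\Lambda\X(z)\,dz\,,
\end{equation}
the integral being taken counterclockwise over a small circle around $z=0$.
\end{statement}

\section{The truncated Poincar\'e series}\label{sec:existence}

We begin with the only analytic step of the proof.

\begin{statement}{Existence lemma}
For some exponent matrix $L$ there is a $d\times d$ matrix $\Phi=q^L(1+O(q))$ whose columns lie in $\M$.
\end{statement}

We use the standard properties of the Cauchy transform $Cg=\frac{1}{\pi q}*g$ of a continuous function $g$ supported in the unit disc of the $q$-plane \cite[\S1.2]{Ho}. It is continuous on $\CC$, holomorphic off the support of $g$, and $\|Cg\|\le2\|g\|$ in the supremum norm. If $g$ is smooth, then so is $Cg$, and $\dbar(Cg)=g\,d\bar q$. Matrices are given the operator norm.

\begin{proof}
The group $\Gamma$ acts on matrix-valued functions and 1-forms on $\uhp$ by $f|\gamma=\rho(\gamma)^{-1}\gamma^*f$, and this action commutes with $\dbar$. If $f$ is fixed by $\Gamma_\infty$ and vanishes for $y\le1/4$, put
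\[
\Sigma f=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}f|\gamma\,.
\]
A coset is determined by the bottom row $\pm(c,c')$ of $\gamma$, and $\im\gamma\tau=y/|c\tau+c'|^2$. Hence the sum is locally finite, $\Sigma f$ is fixed by $\Gamma$, and $\Sigma f=f$ for $y\ge4$.

Choose a smooth function $\chi(y)$ equal to $0$ for $y\le1/4$ and to $1$ for $y\ge1/2$. Choose also a smooth $\psi_0(y)\ge0$ that is positive exactly for $y>3/4$. Every orbit reaches height $\sqrt3/2>3/4$, so we may define
\[
\psi=\psi_0\Big/\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\psi_0\circ\gamma\,.
\]
Then $\chi\psi=\psi$, and $\Sigma(\psi\omega)=\omega$ for every form $\omega$ fixed by $\Gamma$.

Fix an exponent matrix $L_0$, and let $L=L_0-N$ for a large integer $N$. For a bounded continuous matrix function $v$ on the $q$-plane, set
\[
\Phi_v=\Sigma\bigl(\chi\,q^Lv\bigr),\qquad \omega_v=\Sigma\bigl(q^Lv\,\dbar\chi\bigr).
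\]
If $v$ is smooth, then $\dbar\Phi_v=\omega_v+\Sigma(\chi\,q^L\dbar v)$. Thus $\Phi_v$ is holomorphic provided that
\begin{equation}\label{eq:dbar}
\dbar v=-q^{-L}\psi\,\omega_v\,.
\end{equation}

The $(0,1)$-form $q^{-L}\psi\,\omega_v$ has period 1, and vanishes unless $3/4\le y\le4$. It can therefore be written as $(Kv)\,d\bar q$, where $Kv$ is a continuous function of $q$ supported in the corresponding annulus. Explicitly, with $q_\gamma=e^{2\pi i\gamma\tau}$,
\[
(Kv)\,d\bar q=\psi\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
\left(\frac{q}{q_\gamma}\right)^{N}q^{-L_0}\rho(\gamma)^{-1}q_\gamma^{L_0}\,v(q_\gamma)\,\gamma^*\dbar\chi\,.
\]
On the rectangle $|\re\tau|\le1/2$, $3/4\le y\le4$, only a fixed finite set of cosets contributes. Each contributes only where $\im\gamma\tau\le1/2$, and there $|q/q_\gamma|\le e^{-\pi/2}$. No other factor depends on $N$, so the linear operator $K$ satisfies
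\[
\|K\|=O\bigl(e^{-\pi N/2}\bigr).
\]

Take $N$ so large that $\|CK\|\le1/3$. The geometric series
\[
v=\sum_{n\ge0}(-CK)^n\,1
\]
then solves $v=1-CKv$, and $\|v-1\|\le1/2$. This $v$ is holomorphic off the annulus, in particular near the support of $\dbar\chi$. So $Kv$ is smooth, and therefore $v$ is smooth and satisfies Eq.~\eqref{eq:dbar}. For $y\ge4$ we have $\Phi_v=q^Lv$, where $v$ is holomorphic and invertible at $q=0$. Take $\Phi=\Phi_v\,v(0)^{-1}$.
\end{proof}

\section{The fundamental matrix}\label{sec:fundamental}

A bijective exponent matrix can now be read off from the leading terms of the elements of $\M$. With $L$ and $\Phi$ as in the lemma, expand a nonzero $\X\in\M$ as
\[
q^{-L}\X=\sum_{n,\xi}a_{n,\xi}\,q^ne_\xi\,,
\]
where $e_1,\dots,e_d$ is the standard basis. Order the pairs $(n,\xi)$ lexicographically, and call the first pair with $a_{n,\xi}\ne0$ the \emph{leading pair} of $\X$. Let $\mathcal{L}$ be the set of all leading pairs. The columns of $\Phi$ show that $(0,\xi)\in\mathcal{L}$ for every $\xi$. Multiplication by $J$ shows that $(n,\xi)\in\mathcal{L}$ implies $(n-1,\xi)\in\mathcal{L}$.

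Moreover, $n$ is bounded above on $\mathcal{L}$. Indeed, let $\Psi=q^{L'}(1+O(q))$ be the matrix given by the lemma for the contragredient representation ${}^t\rho^{-1}$. If $\X$ has leading pair $(n,\xi)$, then
\[
{}^t\Psi\,\X=(1+O(q))\,q^{L+L'}\,O(q^n)
\]
is holomorphic and modular invariant, hence an entire function of $J$. If $n$ exceeded all the diagonal entries of the integer matrix $-L-L'$, this function would tend to zero at the cusp, and so vanish by Liouville's theorem. That is impossible, because $\Psi$ is invertible near the cusp.

It follows that $\mathcal{L}=\{(n,\xi):n<m_\xi\}$ for certain integers $m_\xi$. Put
\[
\Lambda=L+\diag(m_1,\dots,m_d).
\]
Then $\PP_\Lambda\X$ records exactly the coefficients $a_{n,\xi}$ with $(n,\xi)\in\mathcal{L}$. So $\PP_\Lambda$ is injective, since every nonzero $\X$ has a leading pair. For surjectivity, start from an element with any prescribed leading pair. Only finitely many pairs of $\mathcal{L}$ come after it, and the coefficients at these can be cleared in increasing order, by subtracting elements that have them as leading pairs. Thus every monomial $q^{-k}e_\xi$ with $k\ge1$ is a principal part, and $\Lambda$ is bijective.

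From now on let $\Lambda$ be any bijective exponent matrix. If $p\in\CC^d[J]$ has top term $uJ^n$, then by Eq.~\eqref{eq:xi} the most singular term of $\PP_\Lambda(\Xi p)$ is $uq^{-n-1}$. Hence $p\mapsto\PP_\Lambda(\Xi p)$ is a bijection onto $q^{-1}\CC^d[q^{-1}]$, and $p\mapsto\Xi p$ is a bijection onto $\M$. This proves (a).

\section{The hypergeometric equation and its residues}\label{sec:hyper}

The form $E_4E_6/\Delta=q^{-1}-240+O(q)$ has weight $-2$, so the operator
\[
\nabla=\frac{E_4E_6}{\Delta}\,q\frac{d}{dq}
\]
preserves $\M$. By Eq.~\eqref{eq:xi}, both sides of
\begin{equation}\label{eq:compat}
\nabla\Xi=\Xi\bigl((J-240)(\Lambda-1)+Y\bigr)
\end{equation}
have the principal part $(\Lambda-1)q^{-2}+\bigl(\Lambda\cX-240(\Lambda-1)\bigr)q^{-1}$, so they are indeed equal. Eq.~\eqref{eq:classical} gives $\nabla\z=1728\,\z(\z-1)$, which turns Eq.~\eqref{eq:compat} into
\[
\frac{d\Xi}{d\z}=\Xi\,\frac{(744-1728\,\z)(\Lambda-1)+Y}{1728\,\z(\z-1)}\,.
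\]
In partial fractions this is Eq.~\eqref{eq:hyper}. Since $\det\Xi\not\equiv0$ and $\Xi(\gamma\tau)=\rho(\gamma)\Xi(\tau)$, part (b) follows.

For the spectral condition, we treat both elliptic points at once. Let $(\tau_0,m,\gamma,R)$ be either
\[
\left(i,\;2,\;\sm0{-1}10,\;\A\right)\qquad\text{or}\qquad\left(e^{\pi i/3},\;3,\;\sm0{-1}1{-1},\;\B\right).
\]
Then $\gamma$ has order $m$, fixes $\tau_0$, and has derivative $\zeta=e^{2\pi i/m}$ there. Let $D$ be the matrix that acts as multiplication by $n$ on the $\zeta^n$-eigenspace of $\rho(\gamma)$, for $0\le n<m$. Part (c) amounts to the statement that $R$ is conjugate to $D$, and we can write down the conjugating matrix.

Choose a local coordinate $t$ at $\tau_0$ with $t^m=\z-\z(\tau_0)$, so that $\gamma$ acts by $t\mapsto\zeta t$, and expand $\Xi=\sum_{n\ge0}\Xi_nt^n$. Eq.~\eqref{eq:hyper} reads $t\,d\Xi/dt=\Xi\,(R+O(t^m))$. Comparing coefficients in this equation and in the transformation law gives
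\[
\Xi_nR=n\,\Xi_n\,,\qquad \rho(\gamma)\,\Xi_n=\zeta^n\,\Xi_n\qquad(0\le n<m).
\]
Consequently
\begin{equation}\label{eq:conj}
PR=DP\qquad\text{for}\qquad P=\Xi_0+\dots+\Xi_{m-1}\,.
\end{equation}
Suppose that $Pu=0$. The vectors $\Xi_0u,\dots,\Xi_{m-1}u$ lie in different eigenspaces of $\rho(\gamma)$, so all of them vanish. Then $\Xi u$ vanishes to order at least $m$ along the orbit of $\tau_0$, and $\Xi u/(\z-\z(\tau_0))$ belongs to $\M$. By Eq.~\eqref{eq:xi} its principal part is zero, so $\Xi u=0$ and hence $u=0$. Thus $P$ is invertible, which proves (c).

We turn to (d). Eq.~\eqref{eq:AB} gives $\A/2+\B/3=1-\Lambda$. Taking traces here, and then in the formula for $\A$, yields the first equality of Eq.~\eqref{eq:trace} and the value of $\Tr\cX$. The second equality follows from (c), because
\[
\Tr S=d-2\alpha\,,\qquad \re\bigl(e^{-\pi i/6}e^{2\pi in/3}\bigr)=\tfrac{\sqrt3}{2}(1-n)\quad(n=0,1,2).
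\]
Finally, by Eqs.~\eqref{eq:hyper} and \eqref{eq:classical}, both sides of Eq.~\eqref{eq:det} have logarithmic derivative $\frac{\alpha}{2\z}+\frac{\beta}{3(\z-1)}$ with respect to $\z$. Both have the leading term $q^{\Tr\Lambda-d}$, so they coincide.

\section{The inversion formula}\label{sec:inversion}

Part (e) is Cauchy's formula for a polynomial. Write $\X=\Xi\,p(J)$, as (a) allows. By Eq.~\eqref{eq:xi}, the matrix $\Xi(z)^{-1}z^\Lambda$ is holomorphic near $z=0$ and vanishes at that point. Therefore
\[
\Xi(z)^{-1}z^\Lambda\,\PP_\Lambda\X(z)=\Xi(z)^{-1}z^\Lambda\bigl(z^{-\Lambda}\X(z)+O(1)\bigr)=p(J(z))+O(z).
\]
The kernel $J'(z)/(J(q)-J(z))$ has a simple pole at $z=0$, so the term $O(z)$ contributes nothing to Eq.~\eqref{eq:inversion}. The substitution $w=J(z)$ turns the small circle into a large loop, traversed once clockwise. Reversing this loop, we get
\[
\frac{1}{2\pi i}\oint\frac{p(J(z))\,J'(z)}{J(q)-J(z)}\,dz=\frac{1}{2\pi i}\oint\frac{p(w)\,dw}{w-J(q)}=p(J(q)).
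\]
This completes the proof of the structure theorem.\qed

\medskip
The contour may be enlarged until it meets a solution of $J(z)=J(q)$. Indeed, $\Xi$ is invertible away from the elliptic points by Eq.~\eqref{eq:det}. At those points $t^{-D}\Xi=P+O(t)$, so $\Xi^{-1}=O(t^{1-m})$, and this pole is cancelled by the zero of $J'$. For $\tau$ in the standard fundamental domain, any circle around $0$ of radius less than $|q|$ will therefore do.

\section{The choice of exponents}\label{sec:choice}

As noted in \cite{BG}, an exponent matrix $\lambda$ that violates Eq.~\eqref{eq:trace} fails in a predictable way. For large $n$, consider those $\X\in\M$ with $q^{-\lambda}\X=O(q^{-n})$. Since $\Lambda$ is bijective, they form a space of dimension $nd+\Tr(\Lambda-\lambda)$. This space is the full preimage under $\PP_\lambda$ of a space of dimension $nd$. So $\PP_\lambda$ is not injective if the integer $\Tr(\Lambda-\lambda)$ is positive, and not surjective if it is negative.

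It is also asserted in \cite{BG} that, for indecomposable $\rho$, the correct trace suffices for bijectivity. Gannon \cite[\S3.2]{Ga} later pointed out that this is false, which is why it is absent from the theorem above. For a small example, take
\[
S=\begin{pmatrix}1&1\\0&-1\end{pmatrix},\qquad T=\begin{pmatrix}1&0\\0&e^{\pi i/3}\end{pmatrix}.
\]
Here $S^2=1$, and $U=ST^{-1}$ has eigenvalues $1$ and $e^{2\pi i/3}$, so $U^3=1$. This defines an indecomposable representation with $\alpha=\beta=1$. The exponent matrix $\lambda=\diag(0,7/6)$ satisfies Eq.~\eqref{eq:trace}, yet $\PP_\lambda$ kills the constant function $e_1\in\M$.

\section{Summary and outlook}

The whole theorem rests on one estimate, $\|K\|=O(e^{-\pi N/2})$, which involves only finitely many of the matrices $\rho(\gamma)$. Applied to $\rho$, it produces enough modular functions. Applied to the contragredient, it bounds their order of vanishing. Elimination then gives the fundamental matrix directly, with no submodule to complete, and Eq.~\eqref{eq:conj} identifies the residues without any theory of regular singular points. The solution of the Riemann--Hilbert problem for these representations comes out as a consequence.

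The construction of Section~\ref{sec:existence} never uses that $L_0$ is diagonal, so it applies with any logarithm of any $T$. Of the geometry of $\Gamma$, it uses little more than the fact that every orbit reaches a fixed height. It may therefore be a convenient starting point in the logarithmic case, and for other Fuchsian groups with one cusp.

\appendix
\section{The untruncated series}

When $T$ is unitary, the existence lemma can also be reached through the ordinary Poincar\'e series of \cite{KM}. Since only the leading term is needed, no Fourier coefficients have to be computed. The growth bound, which Knopp and Mason derive from Eichler's word-length estimate, can be obtained as follows.

Let $\gamma$ have bottom row $(c,c')$ with $c\ne0$. Right multiplication by $\sm1n01\sm0{-1}10$ replaces $c$ by $c'+nc$, which has modulus at most $|c|/2$ for a suitable $n$. After at most $1+\log_2|c|$ such steps we arrive in $\Gamma_\infty$. As $T$ is unitary, it follows that
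\[
\|\rho(\gamma)^{-1}\|\le|2c|^\kappa,\qquad \kappa=\log_2\|S\|\ge0.
\]
Take an exponent matrix $L_0$ with nonpositive entries and an integer $N$ with $12N>\kappa+2$, and put
\[
\Phi=\Delta^{-N}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(c\tau+c')^{-12N}\rho(\gamma)^{-1}q_\gamma^{L_0}\,.
\]
In the region $|\re\tau|\le1/\varepsilon$, $y\ge\varepsilon$, the terms with $c\ne0$ have $|c|\le|c\tau+c'|/\varepsilon$ and $\im\gamma\tau\le1/\varepsilon$. They are therefore $O(|c\tau+c'|^{\kappa-12N})$, so their sum converges uniformly there and tends to zero as $y\to\infty$. Thus $\Phi$ is holomorphic and transforms by $\rho$. Since $q^{-L_0}$ is bounded, $q^{N-L_0}\Phi\to1$ at the cusp, as required.

\end{document}
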